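\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Harnack inequality with a universal constant]{Harnack inequality with a universal constant and the strong maximum principle for elliptic equations with $p(x)$-type growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that nonnegative weak solutions to $\dv A(x,u,\nabla u)=B(x,u,\nabla u)$, with $p(x)$-type growth in a ball $B_{4R}$, satisfy
\[
\int_m^M\frac{dt}{\max\{t^{p_+/p_-},\,t^{p_-/p_+}\}}\le C,\qquad
m=\mu+\frac1R\inf_{B_R}u,\quad M=\mu+\frac1R\sup_{B_R}u .
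\]
Here $p_\pm$ are the extreme values of $p$ in $B_{4R}$ and $\mu$ measures the inhomogeneous terms. The exponent is only assumed to be measurable, $C$ does not depend on $u$, and the powers of $t$ are optimal. This contains Wolanski's Harnack inequality for log-H\"older exponents, and it shows that on small balls the norm of $u$ in her constant can be replaced by the infimum of $u$.

We deduce a Harnack inequality adapted to an arbitrary modulus of continuity $\omega$ of $p$. We also show that the strong maximum principle and Harnack's principle hold for all exponents with modulus $\omega$ if and only if $\int_0 dr/\omega(r)=\infty$. In particular, both can fail for H\"older continuous exponents.
\end{abstract}

\maketitle

\section{Introduction}

The model for the equations in this paper is
\[
\Delta_{p(x)}u:=\dv\big(|\nabla u|^{p(x)-2}\nabla u\big)=f\quad\mbox{in }\Omega\subset\R^N,
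\]
with $1<p_1\le p(x)\le p_2<\infty$. When $p$ is not constant, a multiple of a solution need not be a solution, even if $f\equiv0$. So it is not clear in advance which form Harnack inequality should take.

Let us review what is known. For log-H\"older continuous $p$ and $f\equiv0$, Alkhutov \cite{A} proved that nonnegative solutions satisfy
\begin{equation}\label{classical}
\sup_{B_R}u\le C\big[\inf_{B_R}u+R\big]
\end{equation}
with $C$ depending on the $L^\infty$ norm of $u$. In \cite{HKL,HKLMP} this norm was replaced by an $L^t$ norm with small $t$, and an example in \cite{HKL} shows that $C$ cannot be independent of $u$. Equations with lower order terms were treated by Toivanen \cite{T} and by Wolanski \cite{W}. The latter paper, which is our starting point, allows unbounded coefficients and right hand sides. It shows that $u$ enters the constant only through $\|u\|_{L^{p_-}}^{p_+-p_-}$, where $p_-$ and $p_+$ are the infimum and the supremum of $p$ in $B_{4R}$.

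Later, the weak Harnack inequality was extended to generalized Orlicz growth in \cite{BHHK}. Harnack inequalities for several classes of exponents that are not log-H\"older continuous were found in \cite{Su,AS,SY}; see also \cite{ABD} for local bounds. As far as we know, in all these Harnack inequalities the constant involves a norm of $u$. Moreover, the authors of \cite{BHHK} point out that it is not known whether the additive term in \eqref{classical} is needed.

An inequality of a different kind is due to Julin \cite{J}. For $p\in C^1$ (or Lipschitz), $R\le1$ and $\Delta_{p(x)}u=0$ he obtained
\begin{equation}\label{julin}
\int_{\inf_{B_R}u}^{\sup_{B_R}u}\frac{dt}{t\,(1+R|\log t|)}\le C
\end{equation}
with $C$ independent of $u$. His proof uses the nondivergence form of the equation, in which $\nabla p$ appears. Inequality \eqref{julin} quantifies the strong maximum principle of \cite{FZZ}. That principle had been extended in \cite{HHLT} to quasisuperminimizers and to moduli of continuity slightly more general than Lipschitz.

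\medskip

Our purpose is to obtain an inequality with a constant independent of $u$ with no regularity of $p$ at all. As in \cite{W}, we consider
\begin{equation}\label{eq}
\dv A(x,u,\nabla u)=B(x,u,\nabla u)\quad\mbox{in }\Omega
\end{equation}
under the structure conditions
\begin{enumerate}
\item $A(x,s,\xi)\cdot\xi\ge\alpha|\xi|^{p(x)}-C_0(x)|s|^{p(x)}-g_0(x)$,
\item $|A(x,s,\xi)|\le K_1|\xi|^{p(x)-1}+C_1(x)|s|^{p(x)-1}+g_1(x)$,
\item $|B(x,s,\xi)|\le K_2(x)|\xi|^{p(x)-1}+C_2(x)|s|^{p(x)-1}+f(x)$.
\end{enumerate}
Here $\alpha,K_1$ are positive constants and the other coefficients are nonnegative measurable functions. Given a ball $B_{4R}=B_{4R}(x_0)\subset\Omega$ and a number $\mu>0$, we put
\[
V_0=R^{p(x)}\big(C_0+C_2+K_2^{p(x)}\big)+\frac{g_0}{\mu^{p(x)}}+\frac{Rf}{\mu^{p(x)-1}},
\qquad
V_1=R^{p(x)-1}C_1+\frac{g_1}{\mu^{p(x)-1}} .
\]
If $f=g_0=g_1=0$ we omit the corresponding terms and also allow $\mu=0$. We assume that
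\begin{equation}\label{V}
\Big(\fint_{B_{4R}}(V_0+V_1)^q\Big)^{1/q}\le\Lambda
\qquad\mbox{for some }\max\Big\{1,\frac N{p_1}\Big\}<q<\infty .
\end{equation}
This holds under the hypotheses of \cite{W} (Remark \ref{rem-W}). Finally, we write
\begin{equation}\label{mM}
m=\mu+\frac1R\inf_{B_R}u,\qquad M=\mu+\frac1R\sup_{B_R}u .
\end{equation}
Our main result is the following.

\begin{theo}\label{main}
Let $p$ be measurable, with $1<p_1\le p(x)\le p_2<\infty$. Assume (1), (2), (3) and \eqref{V}. Let $u\ge0$ be a weak solution to \eqref{eq} in $B_{4R}$, not necessarily bounded. Then
\begin{equation}\label{harnack}
\int_m^M\frac{dt}{\max\{t^{p_+/p_-},\,t^{p_-/p_+}\}}\le C .
\end{equation}
The constant $C$ depends only on $N,p_1,p_2,q,\alpha,K_1$ and $\Lambda$.
\end{theo}

For constant $p$ this is Serrin's inequality $M\le Cm$ \cite{S}. For variable $p$, the integral over $(0,\infty)$ equals $(p_++p_-)/(p_+-p_-)$. Thus \eqref{harnack} carries information when the oscillation of $p$ is below a universal threshold, as happens on small balls for every continuous $p$. The point is that $C$ stays bounded as $p_+-p_-\to0$.

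Theorem \ref{main} implies the main theorem of \cite{W}, with an explicit constant (Corollary \ref{explicit} and Remark \ref{rem-W}). It also gives more under the same hypotheses. If $p$ is log-H\"older continuous and $k\ge1$, then
\[
\sup_{B_R}u\le C\big[\inf_{B_R}u+\mu R+R^k\big]
\qquad\mbox{whenever } R\le R_0\mbox{ and }\inf_{B_R}u+\mu R\le R^{-k},
\]
where $C$ and $R_0$ do not depend on $u$ (Corollary \ref{logholder}). The powers of $t$ in \eqref{harnack} are optimal, both for large and for small $t$ (Proposition \ref{optimal}).

\medskip

When $p$ has a modulus of continuity $\omega$, we can apply Theorem \ref{main} at each level of $u$ on balls of a suitable size. In this way we get
\[
\int_m^M\varrho(\log t)\,\frac{dt}t\le C,\qquad
\varrho(\ell)=\max\{s\in(0,1]:|\ell|\,\omega(sR)\le1\}
\]
(Theorem \ref{modulus}). This extends \eqref{julin} to every modulus of continuity, and to equations \eqref{eq} with measurable coefficients.

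The last integral diverges at $0$ and at $\infty$ exactly when $\omega$ satisfies the Osgood condition
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
In that case we obtain the strong maximum principle, for which we refer to the earlier work \cite{HHLT}. We also obtain Harnack's principle: a family of nonnegative solutions that is bounded at one point is locally uniformly bounded. We prove that \eqref{osgood} is \emph{necessary} for each of these two principles (Theorem \ref{strong}). In particular, for a suitable H\"older continuous $p$ there is a nonnegative solution to $\Delta_{p(x)}u=0$ that vanishes on an open set and is not identically zero. Hence the additive term in \eqref{classical} cannot be dropped, even if $C$ is allowed to depend on $u$.

\medskip

The proof of Theorem \ref{main} is in Section \ref{sect-harnack}. We use Moser's iteration \cite{M}, with the lower order terms handled as in \cite{S}. From Bombieri and Giusti \cite{BG} we take the idea of combining a logarithmic estimate on a single ball with reverse H\"older inequalities for very small powers. This avoids the John--Nirenberg lemma, which would require information on $p$ at all scales. The new difficulty is that each step of the iteration loses a power $p_+-p_-$ of the solution, and we have no norm of $u$ with which to control it. We deal with this in Lemmas \ref{reverse} and \ref{tail}. The integral form of the inequality, and the use in Section \ref{sect-modulus} of radii that depend on the level, are ideas from \cite{J}. The counterexamples are in Section \ref{sect-strong}.

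\section*{Notation and assumptions}

The dimension is $N\ge2$ and $\Omega$ is open. Suprema and infima of measurable functions are essential ones. By \emph{the data} we mean $N,p_1,p_2,q,\alpha,K_1,\Lambda$. Unless otherwise stated, $C$ and $c$ are positive constants that depend only on the data. We write $q'=q/(q-1)$ and
\[
u_*(x)=\lim_{r\to0}\inf_{B_r(x)}u,\qquad u^*(x)=\lim_{r\to0}\sup_{B_r(x)}u .
\]
These functions are lower and upper semicontinuous respectively, and $u_*\le u\le u^*$ a.e.

\subsection*{Assumptions on $p(x)$}
The exponent is measurable and takes values in $[p_1,p_2]\subset(1,\infty)$. We often write $p$ for $p(x)$. With $p_-=\inf_{B_{4R}}p$ and $p_+=\sup_{B_{4R}}p$, we set
\[
\delta=p_+-p_-,\qquad \psi(t)=\max\{t^{\delta/p_-},t^{-\delta/p_+}\},\qquad
\Gamma(t)=\max\{t^{p_+},t^{p_-}\}.
\]
So $\psi\ge1$, and the denominator in \eqref{harnack} is $t\psi(t)$. By considering $t\ge1$ and $t\le1$ separately we find that
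\begin{equation}\label{psi}
t^{p(x)}\le\Gamma(t)\le\big(t\psi(t)\big)^{p(x)},\qquad
\Big|\log\frac{\psi(t)}{\psi(\tau)}\Big|\le\frac\delta{p_-}\Big|\log\frac t\tau\Big|
\end{equation}
for all $t,\tau>0$ and a.e.\ $x\in B_{4R}$.

A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We say that $p$ has modulus $\omega$ if $|p(x)-p(y)|\le\omega(|x-y|)$.

\subsection*{Definition of weak solution}
We denote by $W^{1,p(x)}_{\rm loc}(\Omega)$ the set of $u\in W^{1,1}_{\rm loc}(\Omega)$ for which $|u|^{p}+|\nabla u|^{p}$ is locally integrable.

\begin{defi}\label{weak}
A function $u\in W^{1,p(x)}_{\rm loc}(\Omega)$ is a weak solution to \eqref{eq} if $a=A(x,u,\nabla u)$ and $b=B(x,u,\nabla u)$ are locally integrable and, for every bounded $\phi\in W^{1,p(x)}_{\rm loc}(\Omega)$ with compact support, $a\cdot\nabla\phi$ is integrable and
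\[
\int a\cdot\nabla\phi+\int b\,\phi=0 .
\]
Weak solutions to $\Delta_{p(x)}u=0$ are called $p(x)$-harmonic.
\end{defi}

Conditions (1)--(3) are only used at $(s,\xi)=(u(x),\nabla u(x))$. So, for a solution bounded by $M_0$, it is enough to assume them for $|s|\le M_0$, as is done in \cite{W}.

\section{Harnack inequality for measurable exponents}\label{sect-harnack}

In this section we prove Theorem \ref{main}. We may assume $\mu>0$, because the case $\mu=0$ follows by letting $\mu\to0$. For $x\in B_4$, let
\[
v(x)=\mu+\frac{u(x_0+Rx)}R .
\]
Let $a$ and $b$ be the functions $A(\cdot,u,\nabla u)$ and $RB(\cdot,u,\nabla u)$ evaluated at $x_0+Rx$. We keep the names $p,V_0,V_1$ for these functions evaluated at $x_0+Rx$. Then $\dv a=b$ in $B_4$ in the sense of Definition \ref{weak}. Since $\mu\le v$ and $u(x_0+Rx)\le Rv(x)$,
\begin{equation}\label{structure}
\begin{gathered}
a\cdot\nabla v\ge\alpha|\nabla v|^p-V_0v^p,\qquad
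|a|\le K_1|\nabla v|^{p-1}+V_1v^{p-1},\\
|b|\le V_0^{1/p}|\nabla v|^{p-1}+V_0v^{p-1}.
\end{gathered}
\end{equation}
Let $V=V_0+V_1$ and
\[
H(t)=\int_1^t\frac{ds}{s\psi(s)},\qquad 0<t\le\infty .
\]
Theorem \ref{main} is then a consequence of the following statement.

\begin{theo}\label{unit}
Let $v\in W^{1,p(x)}_{\rm loc}(B_4)$ with $\inf_{B_4}v>0$. Assume that $\dv a=b$ in $B_4$, that \eqref{structure} holds, and that $(\fint_{B_4}V^q)^{1/q}\le\Lambda$. Then $m=\inf_{B_1}v$ and $M=\sup_{B_1}v$ satisfy $H(M)-H(m)\le C$.
\end{theo}

We divide the proof into five lemmas, in which $v$ is as in Theorem \ref{unit}. First we fix some parameters. Let $\chi=N/(N-p_1)$ if $p_1<N$, and $\chi=2q'$ otherwise. Then $\chi>q'$ and
\begin{equation}\label{sobolev}
\Big(\int|w|^{\chi p_-}\Big)^{1/\chi}\le C\int|\nabla w|^{p_-},\qquad w\in W^{1,p_-}_0(B_4).
\end{equation}
The constant is uniform in $p_-\in[p_1,p_2]$, as one sees by applying Sobolev inequality in $W_0^{1,p_1}$ to $|w|^{p_-/p_1}$. We set
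\[
\kappa=\frac\chi{q'}>1,\qquad \delta_*=\frac{\kappa\delta}{\kappa-1}\ge\delta,\qquad
c_0=\tfrac12\min\{1,p_1-1\}\big(1-\kappa^{-1/2}\big).
\]

\begin{lemm}[Caccioppoli type estimate]\label{cacc}
Let $\gamma\ge1$. Let $G:(0,\infty)\to(0,\infty)$ be continuous, and equal to a multiple of a power of $t$ on each of finitely many intervals that cover $(0,\infty)$. Assume that the exponents of these powers all lie in $[-\gamma,-c_0]$, or all lie in $[c_0,\gamma]$. Let $\rho\le4$, $L\ge1$ and $\eta\in C_0^\infty(B_\rho)$, with $0\le\eta\le1$ and $|\nabla\eta|\le L$. Then
\begin{equation}\label{cacc-ineq}
\int\frac{G(v)}v|\nabla v|^p\eta^{p_+}\le C\gamma L^{p_2}\int_{B_\rho}(1+V)\,G(v)\,v^{p-1}.
\end{equation}
\end{lemm}

\begin{proof}
We may assume that the right hand side is finite. We may also assume that $G(v)/v$ is bounded. For negative exponents this holds because $\inf v>0$. For positive exponents we replace $G(t)$ by $\min\{G(t),nt\}$, which satisfies the same hypotheses, and let $n\to\infty$ at the end. In particular, the left hand side is finite.

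For negative exponents we test the equation with $G(v)\eta^{p_+}$. For positive exponents we test it with $G(\min\{v,k\})\eta^{p_+}$, use that $G(\min\{v,k\})\le G(v)$, and let $k\to\infty$. In both cases,
\[
\alpha\int|G'(v)||\nabla v|^p\eta^{p_+}\le\int|G'(v)|Vv^p\eta^{p_+}
+\int G(v)\big(p_+L|a|\eta^{p_+-1}+|b|\eta^{p_+}\big).
\]
By \eqref{structure}, Young's inequality and $\eta^{p_+-p}\le1$,
\[
v\big(p_+L|a|\eta^{p_+-1}+|b|\eta^{p_+}\big)\le\frac{\alpha c_0}2|\nabla v|^p\eta^{p_+}+CL^{p_2}(1+V)v^p .
\]
Since $c_0G(t)\le t|G'(t)|\le\gamma G(t)$, the gradient term can be absorbed, and \eqref{cacc-ineq} follows.
\end{proof}

We will always take $G(t)=tF(t)/\Gamma(t)$ for some function $F$. By \eqref{psi} we have $v^p\le\Gamma(v)$ and $|\nabla H(v)|^p\le|\nabla v|^p/\Gamma(v)$. So \eqref{cacc-ineq} gives
\begin{equation}\label{cacc-F}
\int F(v)|\nabla H(v)|^p\eta^{p_+}\le C\gamma L^{p_2}\int_{B_\rho}(1+V)F(v).
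\end{equation}

\begin{lemm}[Logarithmic estimate]\label{log}
There exists $\tau_0\in(0,\infty)$ such that
\[
\int_{B_3}|H(v)-H(\tau_0)|\le C .
\]
\end{lemm}

\begin{proof}
Take $F=1$, so that the exponents of $G$ are $1-p_\pm\in[-p_2,-c_0]$. With $\eta=1$ in $B_3$, \eqref{cacc-F} gives
\[
\int_{B_3}|\nabla H(v)|\le\int_{B_3}\big(1+|\nabla H(v)|^p\big)\le C .
\]
Now define $\tau_0$ by $H(\tau_0)=\fint_{B_3}H(v)$ and use Poincar\'e inequality.
\end{proof}

In the next three lemmas $\tau>0$ is a fixed level, $K=\psi(\tau)$, and $Z$ is one of the functions
\[
Z^+=\max\{v/\tau,1\},\qquad Z^-=\max\{\tau/v,1\}.
\]
As in \cite{M}, we choose the powers in the iteration so that they stay away from the critical one. We take them from the set
\[
\Sigma=\{(p_--1)\kappa^{j+1/2}:j\in\mathbb Z\}.
\]
Note that $\kappa\Sigma=\Sigma$, and that $|\sigma-(p_--1)|\ge2c_0$ for $\sigma\in\Sigma$.

\begin{lemm}[Reverse H\"older inequality]\label{reverse}
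Let $\sigma\in\Sigma$ and assume $\delta_*\le\min\{\sigma,c_0\}$. Let $1<T\le\infty$, with $T=\infty$ if $Z=Z^+$ and $\sigma>p_--1$. Set
\[
Y=\min\{Z,T\},\qquad I(\sigma,\rho)=\int_{B_\rho}Y^{q'(\sigma+\delta_*)} .
\]
Then, for $1\le r<\rho\le3$ and $\theta=q'(p_2+1)$,
\begin{equation}\label{rh}
I(\kappa\sigma,r)^{1/\kappa}\le C\Big(\frac{1+\sigma K}{\rho-r}\Big)^\theta I(\sigma,\rho).
\end{equation}
\end{lemm}

\begin{proof}
Assume $I(\sigma,\rho)<\infty$, and let $\beta=\sigma+\delta_*\le2\sigma$. We choose $F$ as follows.
\begin{itemize}
\item If $Z=Z^-$, let $F(t)=\min\{\max\{\tau/t,1\},T\}^\beta$. The exponents of $G$ are among $1-p_\pm$ and $1-p_\pm-\beta$.
\item If $Z=Z^+$ and $\sigma<p_--1$, let $F(t)=\min\{\max\{t/\tau,1\},T\}^\beta$. The exponents of $G$ are at most $1-p_-+\beta\le-2c_0+\delta_*\le-c_0$.
\item If $Z=Z^+$ and $\sigma>p_--1$, let $F(t)=(t/\tau)^\beta$. The exponents of $G$ are at least $1-p_++\beta\ge2c_0+\delta_*-\delta\ge c_0$.
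\end{itemize}
In each case \eqref{cacc-F} holds with $\gamma=p_2+\beta$. Moreover $F(v)\le Y^\beta$, with equality on $E=\{1<Z<T\}$.

Outside $E$ we have $\nabla Y=0$ a.e. On $E$ we have $|\nabla\log Y|=\psi(v)|\nabla H(v)|$, and $\psi(v)\le KY^{\delta/p_-}$ by \eqref{psi}. Therefore
\[
Y^{\beta-\delta}|\nabla\log Y|^{p_-}\le K^{p_-}F(v)|\nabla H(v)|^{p_-}
\le K^{p_-}F(v)\big(1+|\nabla H(v)|^p\big).
\]
Take $\eta=1$ in $B_r$ and $L=2/(\rho-r)$, and let $w=Y^{(\beta-\delta)/p_-}\eta^{p_+/p_-}$. By the last inequality, \eqref{cacc-F} and $K\ge1$,
\[
\int|\nabla w|^{p_-}\le C\frac{(1+\beta K)^{p_2+1}}{(\rho-r)^{p_2}}\int_{B_\rho}(1+V)Y^\beta
\le C\Big(\frac{1+\sigma K}{\rho-r}\Big)^{p_2+1}I(\sigma,\rho)^{1/q'} .
\]
The definition of $\delta_*$ gives $\kappa(\delta_*-\delta)=\delta_*$, so that $\chi(\beta-\delta)=q'(\kappa\sigma+\delta_*)$. Hence \eqref{sobolev} yields $I(\kappa\sigma,r)^{1/\chi}\le C\int|\nabla w|^{p_-}$. Raising to the power $q'$ we get \eqref{rh}.
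\end{proof}

Thanks to the shift by $\delta_*$, inequality \eqref{rh} can be iterated as if $p$ were constant.

\begin{lemm}[Local bound]\label{sup}
Let $\sigma\in\Sigma$ and assume $\delta_*\le\min\{\sigma,c_0\}$. Then
\[
\sup_{B_1}Z^{q'\sigma}\le C(1+\sigma K)^C\int_{B_2}Z^{q'(\sigma+\delta_*)} .
\]
\end{lemm}

\begin{proof}
Take $T=\infty$ and let $I_j=I(\kappa^j\sigma,1+2^{-j})^{\kappa^{-j}}$ for $j\ge0$. By \eqref{rh},
\[
I_{j+1}\le\Big[C\big((1+\sigma K)\kappa^j2^{j+1}\big)^\theta\Big]^{\kappa^{-j}}I_j .
\]
Since $\sum_j(j+1)\kappa^{-j}<\infty$, we get $I_j\le C(1+\sigma K)^CI_0$ for all $j$. As $Z\ge1$, we also have $I_j\ge\|Z^{q'\sigma}\|_{L^{\kappa^j}(B_1)}$. Now let $j\to\infty$.
\end{proof}

The next lemma takes the place of an a priori bound on a norm of $u$. Its proof iterates in the height of the truncation instead of in the power.

\begin{lemm}\label{tail}
There exists $\ep_0>0$, depending only on the data, with the following property. Let $\sigma\in\Sigma$ satisfy $\delta_*\le\sigma\le c_0$ and $\sigma K\le1$, and let $z=Z^{q'(\sigma+\delta_*)}$. If $|\{z>2\}\cap B_3|\le\ep_0$, then $\int_{B_2}z\le2|B_3|+2$.
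\end{lemm}

\begin{proof}
For $j\ge1$ let
\[
\rho_j=2+\frac1j,\qquad J_j=\int_{B_{\rho_j}}\min\{z,2^j\}.
\]
Since $\sigma\le c_0<p_--1$, we can use Lemma \ref{reverse} with $T^{q'(\sigma+\delta_*)}=2^j$. Observe that $(\kappa\sigma+\delta_*)/(\sigma+\delta_*)\ge(\kappa+1)/2$. Thus
\[
2^{j(\kappa+1)/2}\,|\{z>2^j\}\cap B_{\rho_{j+1}}|\le I(\kappa\sigma,\rho_{j+1})\le Cj^{2\theta\kappa}J_j^\kappa .
\]
It follows that
\[
J_{j+1}\le J_j+2^j|\{z>2^j\}\cap B_{\rho_{j+1}}|\le J_j+e_jJ_j^\kappa,
\qquad e_j=Cj^{2\theta\kappa}2^{-j(\kappa-1)/2}.
\]
Let $D=2|B_3|+2$. Choose $j_0$ such that $D^\kappa\sum_{j\ge j_0}e_j\le1$, and let $\ep_0=2^{-j_0}$. Then $J_{j_0}\le2|B_3|+2^{j_0}\ep_0=D-1$. By induction,
\[
J_j\le D-1+D^\kappa\sum_{j_0\le i<j}e_i\le D\qquad\mbox{for all }j\ge j_0 .
\]
The lemma follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Let $0<\ep\le c_0$, to be chosen depending only on the data, and let
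\[
\mathcal I=\{t>0:\kappa\delta_*\psi(t)\le\ep\}.
\]
This is a relatively closed subinterval of $(0,\infty)$, possibly empty. With $\tau_0$ as in Lemma \ref{log}, we claim that for $\tau\in\mathcal I$,
\begin{equation}\label{claim}
H(M)-H(\tau)\le C\quad\mbox{if }\tau\ge\tau_0,\qquad
H(\tau)-H(m)\le C\quad\mbox{if }\tau\le\tau_0 .
\end{equation}

Take $Z=Z^+$ in the first case and $Z=Z^-$ in the second. Let $K=\psi(\tau)$, and pick $\sigma\in\Sigma$ with $\ep/\kappa<\sigma K\le\ep$. Then $\delta_*\le\ep/(\kappa K)<\sigma\le c_0$. Let $s=q'(\sigma+\delta_*)$ and $z=Z^s$, so that $\delta\le s\le2q'\sigma$.

By \eqref{psi}, $\psi\le2K$ on $[2^{-1/s}\tau,2^{1/s}\tau]$. On the set $\{z>2\}$ we have $v>2^{1/s}\tau$ in the first case and $v<2^{-1/s}\tau$ in the second. In both cases $\tau$ lies between $\tau_0$ and $v$. So, on this set,
\[
|H(v)-H(\tau_0)|\ge|H(v)-H(\tau)|\ge\frac{\log2}{2Ks}\ge\frac{\log2}{4q'\ep}.
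\]
Lemma \ref{log} gives $|\{z>2\}\cap B_3|\le C\ep$, with $C$ independent of $\ep$. We fix $\ep$ so that $C\ep\le\ep_0$.

By Lemmas \ref{tail} and \ref{sup}, $\sup_{B_1}Z\le D_1^{1/\sigma}$, where $D_1>1$ depends only on the data. By \eqref{psi} and $\delta\le\sigma$, we have $\psi\ge K/D_1$ on $[D_1^{-1/\sigma}\tau,D_1^{1/\sigma}\tau]$. Hence the left hand side of the corresponding inequality in \eqref{claim} is at most
\[
\frac{D_1\log D_1}{\sigma K}\le\frac{\kappa D_1\log D_1}\ep .
\]
This proves \eqref{claim}.

The levels outside $\mathcal I$ contribute a bounded amount. If $\delta=0$ there are none. If $\delta>0$, a direct computation gives $\int_{\{\psi>k\}}\frac{dt}{t\psi(t)}\le\frac{p_-+p_+}{\delta k}$ for every $k>0$. With $k=\ep/(\kappa\delta_*)$ we get
\begin{equation}\label{outside}
\int_{(0,\infty)\setminus\mathcal I}\frac{dt}{t\psi(t)}\le\frac{2p_2\kappa^2}{(\kappa-1)\ep}.
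\end{equation}
If $\mathcal I\cap[\tau_0,\infty)$ is empty, \eqref{outside} gives $H(M)-H(\tau_0)\le C$. Otherwise, let $\tau$ be the least element of this set. Then $H(\tau)-H(\tau_0)\le C$ by \eqref{outside}, and $H(M)-H(\tau)\le C$ by \eqref{claim}. The same argument with $\mathcal I\cap(0,\tau_0]$ gives $H(\tau_0)-H(m)\le C$. This proves Theorem \ref{unit}, and with it Theorem \ref{main}.
\end{proof}

We now derive inequalities of the usual form.

\begin{coro}\label{explicit}
Under the assumptions of Theorem \ref{main}, there exist $c,C>0$, depending only on the data, such that the following holds.
\begin{enumerate}
\item[(a)] If $m>0$ and $\delta\psi(m)\le c$, then $M\le m\,e^{C\psi(m)}$.
\item[(b)] If $\mu\ge1$ and $\delta\le c$, then $M\le m\exp\big(C\bar m^{\delta/p_-}\big)$, where $\bar m=\mu+\frac1R\fint_{B_{2R}}u$.
\end{enumerate}
\end{coro}

\begin{proof}
Both statements are clear if $\delta=0$, so let $\delta>0$.

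(a) By \eqref{psi}, $\psi\le e\psi(m)$ on $[m,e^{1/\delta}m]$. So \eqref{harnack} gives
\[
\min\{\log(M/m),1/\delta\}\le C\psi(m).
\]
If $C\delta\psi(m)<1$, the minimum must be $\log(M/m)$.

(b) Let $\tau=\bar m\ge1$, so that $K=\bar m^{\delta/p_-}$. Take $\sigma\in\Sigma$ with $1/\kappa<2q'\sigma\le1$. If $c$ is small, then $\delta_*\le\min\{\sigma,c_0\}$, and so $q'(\sigma+\delta_*)\le1$. Since $\int_{B_2}Z^+\le2|B_2|$, Lemma \ref{sup} gives $M\le CK^C\tau\le e^{CK}\tau$. This proves (b) if $\tau\le m$. If $\tau>m$, then $\psi\le K$ on $[m,\tau]$ because $m\ge1$. So \eqref{harnack} gives $\min\{M,\tau\}\le e^{CK}m$, and (b) follows again.
\end{proof}

\begin{coro}\label{logholder}
Under the assumptions of Theorem \ref{main}, suppose that $|p(x)-p(y)|\le L/\log(e+|x-y|^{-1})$, and let $k\ge1$. There exist $R_0$ and $C$, depending only on the data, $L$ and $k$, such that if $R\le R_0$ and $\inf_{B_R}u+\mu R\le R^{-k}$, then
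\[
\sup_{B_R}u\le C\big[\inf_{B_R}u+\mu R+R^k\big].
\]
\end{coro}

\begin{proof}
Condition \eqref{V} remains true if we replace $\mu$ by $\mu+R^{k-1}$. After this change, $R^{k-1}\le m\le2R^{-k-1}$. For $R\le1/64$ we have $\delta\le2L/|\log R|$ and $|\log m|\le(k+2)|\log R|$. Hence $\psi(m)\le e^{2L(k+2)}$, and Corollary \ref{explicit}(a) applies if $R_0$ is small.
\end{proof}

\begin{rema}\label{rem-W}
Theorem 1.1 in \cite{W} assumes that $p$ is log-H\"older continuous, that $R\le1$, and that
\[
g_0,C_0\in L^{q_0},\qquad g_1,C_1\in L^{q_1},\qquad f,C_2\in L^{q_2},\qquad K_2^{p(x)}\in L^{t_2},
\]
with $q_0,q_1>\max\{1,\frac N{p_1-1}\}$ and $q_2,t_2>\max\{1,\frac N{p_1}\}$. Its conclusion is that $\sup_{B_R}u\le C[\inf_{B_R}u+R+\mu_0R]$ for small $R$. Here, with norms taken in $B_{4R}$,
\[
\mu_0=\big(R^{1-\frac N{q_2}}\|f\|_{q_2}\big)^{\frac1{p_--1}}
+\sum_{i=0}^1\big(R^{-\frac N{q_i}}\|g_i\|_{q_i}\big)^{\frac1{p_--1}},
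\]
and $C$ depends, among other things, on $\mu_0^\delta$ and $\|u\|_{L^{p_-}}^\delta$.

Take $\mu=1+\mu_0$ and a finite $q$ with $\max\{1,N/p_1\}<q\le\min\{q_0,q_1,q_2,t_2\}$. We have $\mu^{-p}\le\mu^{1-p}\le\mu^{1-p_-}$ and $R^p\le R^{p_1}$. So H\"older's inequality gives \eqref{V} with
\[
\Lambda=C(N)\Big(1+\sum_{i=0}^2\|C_i\|_{q_i}+\|K_2^{p(x)}\|_{t_2}\Big).
\]
Moreover, $\bar m^\delta\le CR^{-(N+1)\delta}\big(1+\mu_0^\delta+\|u\|_{L^1(B_{2R})}^\delta\big)$, and $R^{-\delta}$ is bounded when $p$ is log-H\"older continuous. Thus the theorem in \cite{W} is a particular case of Corollary \ref{explicit}(b).
\end{rema}

\section{Harnack inequality for continuous exponents}\label{sect-modulus}

If $p$ is continuous, very large and very small levels of $u$ can be controlled by working in smaller balls. In order that \eqref{V} be inherited by these balls, we assume in addition that
\begin{equation}\label{V1}
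\Big(\fint_{B_{4R}}V_1^{\hat q}\Big)^{1/\hat q}\le\Lambda,\qquad \hat q=\max\Big\{q,\frac N{p_1-1}\Big\}.
\end{equation}
This also holds in the situation of Remark \ref{rem-W}, since there $\hat q\le q_1$.

\begin{theo}\label{modulus}
Under the assumptions of Theorem \ref{main}, suppose that \eqref{V1} holds and that $p$ has modulus $\omega$ in $B_{4R}$. Let $\varrho(\ell)=\max\{s\in(0,1]:|\ell|\,\omega(sR)\le1\}$. Then
\begin{equation}\label{harnack-omega}
\int_m^M\varrho(\log t)\,\frac{dt}t\le C .
\end{equation}
The constant $C$ depends only on the data. In particular, it is independent of $u$, $R$ and $\omega$.
\end{theo}

\begin{proof}
We assume again that $\mu>0$ and work with the function $v$ of Section \ref{sect-harnack}. Let $y\in B_2$ and $0<r\le1/8$. The function $\tilde v(x)=v(y+rx)/r$ satisfies \eqref{structure} in $B_4$, with $p,a,b,V_0,V_1$ replaced by $p,a,rb,r^pV_0,r^{p-1}V_1$ evaluated at $y+rx$. Since $r^{p_1-N/q}\le1$ and $r^{p_1-1-N/\hat q}\le1$, Theorem \ref{unit} applies to $\tilde v$ with $2\Lambda$ in place of $\Lambda$. The oscillation of the new exponent is at most $\omega(8rR)$, and $\psi(t)\le e^{\delta|\log t|}$ always holds. Hence
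\begin{equation}\label{small}
\int_{J(y,r)}e^{-\omega(8rR)\,|s-\log r|}\,ds\le D,\qquad
J(y,r)=\Big[\log\inf_{B_r(y)}v,\ \log\sup_{B_r(y)}v\Big],
\end{equation}
where $D$ depends only on the data.

Let $L=e^3D$ and $r(\ell)=\varrho(\ell)/8$. We call $\ell\in\R$ \emph{good} if $|\ell|>L$ and $r(\ell)\ge e^{-|\ell|}$. The integral of $r(\ell)$ over the levels that are not good is at most $L/4+2$.

Let $\ell$ be good and $r=r(\ell)$. If $|s-\ell|\le|\ell|$, then $|s-\log r|\le3|\ell|$, and the integrand in \eqref{small} is at least $e^{-3}$. So $J(y,r)$ meets $[\ell-|\ell|,\ell+|\ell|]$ in a set of length at most $L<|\ell|$. Therefore
\begin{equation}\label{trap}
\ell\in J(y,r(\ell))\quad\Longrightarrow\quad|\log v_*-\ell|\le L\ \mbox{ at every point of }B_{r(\ell)}(y).
\end{equation}

Now let $m<m'<M'<M$. There exist $x_1,x_2\in B_1$ with $v_*(x_1)<m'$ and $v^*(x_2)>M'$. Let $S\subset B_2$ be a closed segment of length $2$, centered at $(x_1+x_2)/2$, that contains both points. Let $\ell\in(\log m',\log M')$. The sets $\{v^*<e^\ell\}$ and $\{v_*>e^\ell\}$ are open and disjoint, and neither of them contains $S$. Since $S$ is connected, there is $y\in S$ with $v_*(y)\le e^\ell\le v^*(y)$. In particular, $\ell\in J(y,r(\ell))$. If $\ell$ is good, \eqref{trap} gives
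\[
r(\ell)\le\mathcal H^1\big(\{x\in S:|\log v_*(x)-\ell|\le L\}\big).
\]
By Fubini's theorem, the integral of the right hand side over $\ell\in\R$ is at most $2L\,\mathcal H^1(S)=4L$. Thus $\int_{\log m'}^{\log M'}r(\ell)\,d\ell\le5L+2$. We conclude by letting $m'\to m$ and $M'\to M$.
\end{proof}

\begin{rema}
If $\omega(r)=Lr$, then $\varrho(\ell)\ge(1+LR|\ell|)^{-1}$. Since $R|\log R|\le1$ for $R\le1$, inequality \eqref{harnack-omega} with $\mu=0$ gives \eqref{julin}. For a general modulus and $0<s\le1$, we have $\varrho(\ell)\ge s$ if and only if $|\ell|\le1/\omega(sR)$. Hence
\begin{equation}\label{layer}
\int_{-\infty}^0\varrho(\ell)\,d\ell=\int_0^\infty\varrho(\ell)\,d\ell=\frac1R\int_0^R\frac{dr}{\omega(r)} .
\end{equation}
\end{rema}

\section{Strong maximum principle and optimality}\label{sect-strong}

In this section we show that the Osgood condition \eqref{osgood} and the powers in \eqref{harnack} are sharp, already for the $p(x)$-Laplacian. We use barriers for exponents that oscillate in one variable. The guiding example is the classical one for the linear estimate of \cite{BG}: a finely layered medium behaves like an anisotropic one, and $K^2u_{x_1x_1}+u_{yy}=0$ has the rapidly growing solution $e^{Ky}\cos x_1$.

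We write $y=x_N$ and work in boxes
\[
Q=(1,2)^{N-1}\times(y_1,y_2),\qquad y_1<0<y_2\le1 .
\]
We let $Q^+=Q\cap\{y>0\}$ and $Q^-=Q\cap\{y<0\}$. By a supersolution we mean a locally Lipschitz function $U$ with $\Delta_{p(x)}U\le0$ in the sense of distributions.

\begin{lemm}[Comparison]\label{comparison}
Let $U\ge0$ be a supersolution that is Lipschitz in $Q$. There exists a $p(x)$-harmonic function $u$ in $Q$ with the same trace as $U$ and with $0\le u\le U$. If, moreover, $p$ is constant in $Q^+$ and $U\ge\tau>0$ in $Q^+$, then $u\ge\tau y$ in $Q^+$.
\end{lemm}

\begin{proof}
Let $X=\{w\in W_0^{1,p_1}(Q):|\nabla w|^p\in L^1(Q)\}$ and $\mathbf a(\xi)=|\xi|^{p(x)-2}\xi$. By the direct method, $\int_Q|\nabla u|^p/p$ has a minimizer $u$ in $U+X$. It satisfies $\int\mathbf a(\nabla u)\cdot\nabla w=0$ for all $w\in X$.

Since $\mathbf a(\nabla U)$ is bounded, $\int\mathbf a(\nabla U)\cdot\nabla w\ge0$ for every $0\le w\in W_0^{1,1}(Q)$. Taking $w=(u-U)_+$ and using the strict monotonicity of $\mathbf a$, we get $u\le U$. Taking $w=(-u)_+$ in the equation, we get $u\ge0$.

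For the last statement, $w=(\tau y-u)_+$ belongs to $X$ and vanishes in $Q^-$. As $p$ is constant in $Q^+$, the integral $\int\mathbf a(\tau e_N)\cdot\nabla w$ is a multiple of $\int_Qw_y=0$. Strict monotonicity gives $w=0$.
\end{proof}

Our exponents depend only on $y$, and our barriers have the form
\[
U=\varphi(x_1)h(y),\qquad\varphi(x_1)=5-x_1^2,\qquad h>0,\quad h'\ge0 .
\]
In $Q$ we have $1\le\varphi\le4$, $2\le|\varphi'|\le4$ and $\varphi''=-2$. In particular,
\begin{equation}\label{grad}
2h\le|\nabla U|\le4(h+h').
\end{equation}
Let $\lambda=\min\{1,p_1-1,1/(p_2-1)\}$.

\begin{lemm}[Barriers]\label{barrier}
Let $h$ be continuous on an interval. Suppose that the interval is divided into finitely many subintervals, in each of which $h$ and $p$ are smooth up to the endpoints and
\begin{equation}\label{ode}
-2\lambda h+\frac8\lambda h'+\frac4\lambda(h'')_+-\lambda(-h'')_++\frac{dp}{dy}\,\varphi h'\log|\nabla U|\le0 .
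\end{equation}
Suppose also that the flux $|\nabla U|^{p-2}U_y$ does not jump upwards as $y$ increases through a division point. Then $U$ is a supersolution. The flux condition holds automatically where the right derivative of $h$ is zero.
\end{lemm}

\begin{proof}
Let $(a_{ij})=I+(p-2)|\nabla U|^{-2}\nabla U\otimes\nabla U$. Its eigenvalues lie in $[\lambda,1/\lambda]$. In each subinterval,
\[
|\nabla U|^{2-p}\Delta_{p(x)}U=a_{11}\varphi''h+2a_{1N}\varphi'h'+a_{NN}\varphi h''+\frac{dp}{dy}\,\varphi h'\log|\nabla U|,
\]
and this is at most the left hand side of \eqref{ode}. The singular part of $\Delta_{p(x)}U$ is given by the jumps of the flux, so it is nonpositive. The last assertion holds because the flux is nonnegative.
\end{proof}

We can now prove the main result of this section.

\begin{theo}\label{strong}
Let $\omega$ be a modulus of continuity.

\noindent{\rm(i)} Assume \eqref{osgood}. Let $\Omega$ be connected and let $p$ have modulus $\omega$. If $u\ge0$ is $p(x)$-harmonic in $\Omega$, then either $u=0$ a.e.\ or $u_*>0$ in $\Omega$. If $\mathcal F$ is a family of such functions and $\sup_{u\in\mathcal F}u_*(x_0)<\infty$ for some $x_0\in\Omega$, then $\mathcal F$ is locally uniformly bounded.

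\noindent{\rm(ii)} Assume that \eqref{osgood} fails, and let $p_0>1$ and $0<\ep<p_0-1$. For each of the following statements there exist a box $Q$ and a H\"older continuous exponent $p$, with modulus $\omega$ and $|p-p_0|\le\ep$, for which it holds.
\begin{enumerate}
\item[(a)] There is a $p(x)$-harmonic function $u\ge0$ in $Q$ with $u=0$ in $Q^-$ and $u\not\equiv0$.
\item[(b)] There are bounded $p(x)$-harmonic functions $u_n\ge0$ in $Q$, $n\ge1$, that are locally uniformly bounded in $Q^-$ and satisfy $u_n\ge ny$ in $Q^+$.
\end{enumerate}
\end{theo}

\begin{proof}
(i) Let $B_{4R}\subset\Omega$, and use Theorem \ref{modulus} with $\mu=0$. By \eqref{layer}, the integral in \eqref{harnack-omega} diverges at $0$ and at $\infty$. So $m=0$ implies $M=0$, and a bound for $m$ gives a bound for $M$ that is independent of $u$. It follows that the sets $\{u_*=0\}$ and $\{\sup_{\mathcal F}u_*<\infty\}$ are open and relatively closed in $\Omega$, and that $\mathcal F$ is locally uniformly bounded in the second one. This proves (i).

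\smallskip

(ii) Let $p_1=p_0-\ep$ and $p_2=p_0+\ep$. The modulus $\min\{\omega(r),\ep\sqrt r,\sqrt r\}$ also violates \eqref{osgood}, and we replace $\omega$ by it. By concavity, $\omega(r)\ge\omega(1)r$ for $r\le1$. By monotonicity,
\begin{equation}\label{sum}
\sum_{j\ge0}\frac{2^{-j}}{\omega(2^{-j})}\le2\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}

\emph{Step 1. One cell.} For an integer $j\ge j_0$, let
\[
r=2^{-j},\qquad k=\lambda8^{j-1}\omega(r),\qquad
g(y)=1+\frac{\lambda^2}{2k^2}\big(e^{ky}-1-ky\big)\quad\mbox{for }0\le y\le r,
\]
and let $g(y)=g(r)$ for $r\le y\le2r$. We have $k\le8^j$ and $kr\ge\lambda\omega(1)2^{j-3}$. So, if $j_0\ge2$ is large,
\begin{equation}\label{gain}
k\ge2,\qquad\log g(r)\ge\frac{kr}2=\frac\lambda{16}4^j\omega(2^{-j}).
\end{equation}
Also, $g'(0)=0$, and on $[0,r]$ we have $0\le g'\le kg$ and $g''=\lambda^2/2+kg'$.

A \emph{cell of generation $j$} is a translate of the interval $[0,2r]$ together with functions $h$ and $p$ of the following form. We take $h=h_0g$, where the constant $h_0>0$ is such that $|\log h|\ge2\cdot4^j$ on the whole interval. We take
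\[
p(y)=p_0\pm\frac{\omega(r)}r\min\{y,2r-y\},
\]
with the sign opposite to that of $\log h$.

By \eqref{grad}, $h\le|\nabla U|\le8^{j+1}h$. So $\log|\nabla U|$ has the sign of $\log h$, and its absolute value is at least $4^j$. Thus, on $(0,r)$,
\[
\frac{dp}{dy}\log|\nabla U|\le-4^j\frac{\omega(r)}r=-\frac{8k}\lambda .
\]
The left hand side of \eqref{ode}, divided by $h_0$, is therefore at most
\[
-2\lambda+\frac8\lambda g'+2\lambda+\frac{4k}\lambda g'-\frac{8k}\lambda g'\le0 .
\]
On $(r,2r)$ the function $h$ is constant, and \eqref{ode} is obvious. The right derivative of $h$ vanishes at $0$ and at $r$. By Lemma \ref{barrier}, $U$ is a supersolution along any finite chain of adjacent cells on which $h$ is continuous.

\emph{Step 2. Stacking the cells.} For (a), we start at a point where $\log h=-2\cdot4^{j_0}$ and add cells downwards. For (b), we start at a point where $\log h=2\cdot4^{j_0}$ and add cells upwards. In both cases $|\log h|$ is nondecreasing in the direction of the construction. At each stage, if $2\cdot4^j\le|\log h|<2\cdot4^{j+1}$ at the free endpoint, we attach a cell of generation $j$, keeping $h$ continuous.

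By \eqref{gain}, at most $1+96/(\lambda\omega(2^{-j}))$ cells of generation $j$ are used. So $|\log h|\to\infty$ along the construction, and by \eqref{sum} the total length $d$ of the cells is finite. We take $j_0$ so large that $d\le1$. After a translation, the cells fill $(0,d]$ in case (a) and $[-d,0)$ in case (b). Outside the cells we set $p=p_0$.

The exponent has modulus $\omega$. In fact, if $y,y'$ lie in the same cell, concavity gives
\[
|p(y)-p(y')|\le\frac{\omega(r)}r\min\{|y-y'|,r\}\le\omega(|y-y'|).
\]
Otherwise, since $p=p_0$ at the endpoints of the cells, both $|p(y)-p_0|$ and $|p(y')-p_0|$ are at most $\omega(|y-y'|)$. As $p-p_0$ does not change sign, the same bound holds for $|p(y)-p(y')|$. Clearly, $|p-p_0|\le\omega(1)\le\ep$.

\emph{Step 3. Proof of (a).} Let $(y_1,y_2)=(-1,d)$, and extend $U$ by zero to $y\le0$. In a cell of generation $j$ we have $U+|\nabla U|\le2e^{-4^j}$. So $U$ is Lipschitz, and its flux tends to zero uniformly as $y\to0^+$. Hence $U$ is a supersolution in all of $Q$. The function $u$ given by Lemma \ref{comparison} vanishes in $Q^-$. It is not identically zero, because its trace is positive on $\{y=d\}$.

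\emph{Step 4. Proof of (b).} Let $(y_1,y_2)=(-d,1)$. Now $U\to\infty$ uniformly as $y\to0^-$. Let $U_n=\min\{U,n\}$ for $y<0$ and $U_n=n$ for $y\ge0$. The minimum of a supersolution and a constant is a supersolution, and $U_n=n$ near $\{y=0\}$. So $U_n$ is a Lipschitz supersolution in $Q$. Lemma \ref{comparison} gives $p(x)$-harmonic functions $0\le u_n\le n$ with $u_n\le U$ in $Q^-$ and $u_n\ge ny$ in $Q^+$.
\end{proof}

\begin{rema}
Bounded $p(x)$-harmonic functions are continuous when $p$ is H\"older continuous \cite{FZ}. So, in (a), $\inf_{B_R}u=0<\sup_{B_R}u$ for all small balls centered at a point of $Q\cap\partial\{u>0\}$. This shows that \eqref{classical} needs an additive term, although by Corollary \ref{logholder} any power of $R$ will do.

In (b), on every ball centered on $\{y=0\}$ the infimum of $u_n$ stays bounded while the supremum tends to infinity. So the condition $\delta\psi(m)\le c$ in Corollary \ref{explicit}(a) cannot be omitted, however small $\delta$ is.
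\end{rema}

We end with the optimality of Theorem \ref{main}.

\begin{prop}\label{optimal}
There exist $c\in(0,1]$ and $K_0$, depending only on $p_1$ and $p_2$, with the following property. Let $p_1\le p_-<p_+\le p_2$, and let $\tau>0$ satisfy $K_0\le\psi(\tau)\le1/\delta$. Then there exist an exponent that takes the two values $p_\pm$, and a $p(x)$-harmonic function $u\ge0$ in a ball $B_{4R}$, such that the numbers \eqref{mM} with $\mu=0$ satisfy
\[
m\le\tau e^{-c\psi(\tau)},\qquad M\ge\tau .
\]
\end{prop}

\begin{proof}
Let $K=\psi(\tau)$ and $r=1/K$. Let $(p_a,p_b)=(p_+,p_-)$ if $\tau\ge1$, and $(p_a,p_b)=(p_-,p_+)$ if $\tau<1$. In both cases,
\begin{equation}\label{contrast}
\tau^{p_a-p_b}=K^{p_b}.
\end{equation}
Let $0<\nu\le1/12$, to be chosen, and assume $K\ge1/\nu$. This time a cell is a translate of $[0,2r]$ with $h=h_0g$, where $g$ is continuous and
\[
\begin{aligned}
p&=p_a,&\quad g(y)&=1+\lambda^2y^2/12&&\mbox{on }(0,r),\\
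p&=p_b,&\quad g'(y)&=\nu Ke^{-8(y-r)/\lambda^2}&&\mbox{on }(r,2r).
\end{aligned}
\]
Inequality \eqref{ode} holds on $(0,r)$ because $g'\le g''=\lambda^2/6$. It holds on $(r,2r)$ because $g''=-8g'/\lambda^2$. Moreover,
\[
1+\nu e^{-8/\lambda^2}\le g(2r)\le2 .
\]

Let $(y_1,y_2)=(-1,1)$. We put $h=\tau$ and $p=p_a$ for $y\ge0$. Then we add cells downwards from $y=0$, keeping $h$ continuous, until $(-1,0)$ is covered. At most $K$ cells are needed. So, in each of them, $2^{-K}\le h_0/\tau\le1$. Since $\delta K\le1$, this gives $(h_0/\tau)^{p_a-p_b}\ge1/2$.

The flux condition has to be checked only at the midpoint of each cell. Just below it we have $2h_0\le|\nabla U|\le5h_0$ and $U_y\ge\lambda^2h_0/(6K)$. So the flux is at least $c_1h_0^{p_a-1}/K$, with $c_1=c_1(p_1,p_2)>0$. Just above it we have $|\nabla U|\le12\nu Kh_0$, so the flux is at most $(12\nu)^{p_1-1}(Kh_0)^{p_b-1}$. By \eqref{contrast}, the quotient of the first bound by the second is
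\[
c_1(12\nu)^{1-p_1}(h_0/\tau)^{p_a-p_b}\ge\tfrac12c_1(12\nu)^{1-p_1}.
\]
We fix $\nu=\nu(p_1,p_2)$ so that this is at least $1$. Then $U$ is a supersolution in $Q$.

Let $u$ be given by Lemma \ref{comparison}, and take $R=1/8$ and $x_0=(\frac32,\dots,\frac32,0)$. Then $B_{4R}(x_0)\subset Q$. From $u\ge\tau y$ we get $M\ge\tau$. From $u\le4h$ we get
\[
m\le32\,h(-1/8)\le32\,\tau\big(1+\nu e^{-8/\lambda^2}\big)^{-\lfloor K/16\rfloor}\le\tau e^{-cK},
\]
provided that $c$ is small and $K_0$ is large.
\end{proof}

\begin{rema}
By \eqref{psi}, $\psi$ lies between $K/e$ and $eK$ on $[\tau e^{-cK},\tau]$, where $K=\psi(\tau)$. So these solutions satisfy
\[
\int_m^M\frac{dt}{t\,\psi(t)^\vartheta}\ge\frac ce\,K^{1-\vartheta}\qquad\mbox{for }0\le\vartheta\le1 .
\]
For $\vartheta=1$ this says that \eqref{harnack} is attained up to the value of the constant. If $p_1<p_2$, we can make $K$ arbitrarily large by taking $\delta$ small, either with $\tau>1$ or with $\tau<1$. Hence, in Theorem \ref{main}, neither of the powers $1+\delta/p_-$ and $1-\delta/p_+$ can be replaced by $1+\vartheta\delta/p_-$ or $1-\vartheta\delta/p_+$ with a fixed $\vartheta<1$.
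\end{rema}

\end{document}
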